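\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Quest}{Question}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ze}{\mathbb Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
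\newcommand{\ol}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Abel maps and stable smoothings]{Abel maps and stable smoothings of limit linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $f\colon\C\ra B$ be a regular smoothing of a reduced curve $C$ and let $L$ be a line bundle on $C$. We prove that all twists of $L$ have at least $r+1$ independent sections if and only if the fiber of the Abel map over $L$ passes through any $r$ points, and if and only if, after a finite base change, a direct sum of copies of $L$ deforms to a stable vector bundle having a section that vanishes at any $r$ given points. In this sense every limit linear series can be smoothed along every regular smoothing.
\end{abstract}

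\maketitle

\section{Introduction}

\noindent
Let $X$ be a smooth projective curve and let $L$ be a line bundle of degree $d$ on $X$. By Abel's theorem, the inequality $h^0(X,L)\ge r+1$ can be read off the degree-$d$ Abel map of $X$: it holds exactly when any $r$ points of $X$ can be completed to a $d$-tuple in the fiber over $L$. When $X$ degenerates to a reducible curve, both sides of this equivalence have limits. One would like to know how the two limits are related, and what they say about the nearby smooth curves.

Limits of linear series were defined by Eisenbud and Harris \cite{EH} for curves of compact type, and by Amini and Baker \cite{AB} and Osserman \cite{O} for other nodal curves. The smoothing theorems in \cite{EH} and \cite{O} require the space of limit linear series to have the expected dimension. Some hypothesis is needed, because a limit linear series may fail to be the limit of any linear series (see \cite[Example 3.2]{EH}, and \cite{LM} for the obstructions in the case of pencils).

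Abel maps with values in N\'eron models were studied by Caporaso and Esteves \cite{CE}. Pacini \cite{P} described the degree-2 Abel--N\'eron map, as a step in the program of studying limit linear series through Abel maps; resolutions in higher degrees are treated in \cite{ACP} and \cite{AAP}. The fibers of Abel maps were compared with limit linear series in \cite{EO} and \cite{ENR} for curves with two components and one node. Their images were compared with twists of effective line bundles in \cite{CoE}, in degree $g-1$.

To formulate the general problem, let $C$ be a reduced curve with irreducible components $C_1,\dots,C_p$, and let $f\colon\C\ra B$ be a regular smoothing of $C$ with generic fiber $X$. The line bundles $\Oc_\C(\sum a_iC_i)|_C$ are called \emph{twisters}. If a line bundle $L$ on $C$ is the limit of a line bundle on $X$ with $r+1$ independent sections, then semicontinuity gives
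\begin{equation}\label{twists}
h^0(C,L\otimes T)\ge r+1\quad\text{for every twister }T.
\end{equation}
This condition is at the base of Osserman's definition and of Caporaso's algebraic rank (see \cite{C}, \cite{CLM}). It is far from sufficient for smoothing, even when $C$ is smooth.

\begin{Quest}
Is condition \eqref{twists} detected by the fibers of Abel maps? Is it equivalent to the existence of some object on the smooth curve $X$?
\end{Quest}

Both answers are positive, and the object on $X$ is a vector bundle. For a vector bundle $V$ on $X$, we imitate the definition of rank in \cite{BN}: we write $r(V)\ge r$ if $H^0(V(-D))\ne0$ for every effective divisor $D$ of degree $r$ on the geometric generic fiber. If $V$ is a line bundle, this means $h^0(V)\ge r+1$.

Our main result is the following.

\begin{thm}
Let $f\colon\C\ra B$ be a regular smoothing of a reduced curve $C$, where $B$ is the spectrum of a complete DVR with algebraically closed residue field. Let $L$ be a line bundle of degree $d$ on $C$, let $\Lc$ be an extension of $L$ to $\C$, and let $r\ge0$. The following conditions are equivalent.
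\begin{enumerate}[(i)]
\item For every twister $T$ we have $h^0(C,L\otimes T)\ge r+1$.
\item For all geometric points $Q_1,\dots,Q_r$ of $X$ there are geometric points $Q_{r+1},\dots,Q_d$ such that, after a finite base change, $\Lc|_X(-Q_1-\dots-Q_d)$ extends to a line bundle which is trivial on $C$.
\item After a finite base change, there are an integer $n\ge1$ and a vector bundle $\V$ on $\C$ such that
$$\V|_C\simeq L^{\oplus n}\qquad\text{and}\qquad r(\V|_X)\ge r.$$
\end{enumerate}
Moreover, in (iii) the bundle $\V|_X$ can be chosen geometrically stable.
\end{thm}

When $C$ is nodal, condition (ii) says that the Abel image of $(Q_1,\dots,Q_d)$ specializes to the class of $L$ in the N\'eron model (see Section \ref{abel-sec}). We call a bundle as in (iii) a \emph{stable smoothing} of $(L,r)$. The theorem makes no assumption on the dual graph, on the moduli of the components, on the Brill--Noether number or on the characteristic. Thus, once $L$ may be replaced by $L^{\oplus n}$, semicontinuity is the only obstruction to smoothing.

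The theorem concerns the line bundle of a limit linear series, and does not prescribe its subspaces of sections. It gives no criterion for smoothing with $n=1$, and the proof gives no bound on $n$. Example \ref{Exa} shows that $n$ can be forced to be arbitrarily large, and that the condition $r(\V|_X)\ge r$ cannot be replaced by $h^0(\V|_X)\ge n(r+1)$.

The proof has two parts. In Section \ref{twist-sec} we treat the case $r=0$, by combining sections of finitely many twists into one section which is nonzero on all components. The weighted maximum used there is a familiar device from nonlinear Perron--Frobenius theory (see \cite{GG}). In Section \ref{move-sec} we pass from bundles with sections vanishing at finitely many fixed points to one bundle with sections vanishing at a moving point. This is a variant, over $B$, of the construction of kernel bundles \cite{La}, and the fixed points play the role of the rank-determining sets of \cite{Lu} and \cite{AB}. Vector bundles with trivial reduction, which we use throughout, have been studied for other purposes in \cite{DW} and \cite{F}.

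\subsection{Notation and Terminology}\label{not-sec}

We let $R$ be a complete DVR with uniformizer $\pi$, quotient field $K$ and algebraically closed residue field $k$, and we set $B:=\Spec R$. We let $C$ be a connected, reduced, projective curve over $k$, with irreducible components $C_1,\dots,C_p$. The generic point of $C_i$ is denoted by $\eta_i$.

A \emph{smoothing} of $C$ is a flat projective morphism $f\colon\C\ra B$ with special fiber $C$ and smooth generic fiber $X$. Then $X$ is geometrically connected and $\C$ is normal, and $\pi$ is a uniformizer of $\C$ at each $\eta_i$. The smoothing is \emph{regular} if $\C$ is regular. Since $R$ is complete, every line bundle on $C$ extends to $\C$, and every smooth point of $C$ lies on a section of $f$.

A \emph{finite base change} replaces $R$ by its integral closure in a finite extension of $K$. It turns a smoothing of $C$ into a smoothing of the same curve $C$, in general not regular.

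For a sheaf $\F$ on $\C$ and a field extension $F$ of $K$, we write $\F_F$ for the pullback of $\F$ to $X_F$. Let $V$ be a vector bundle on $X$, let $F$ be the function field of $X^r$, and let $x_1,\dots,x_r\in X(F)$ be the points given by the projections. By semicontinuity,
\begin{equation}\label{generic}
r(V)\ge r\iff H^0\bigl(X_F,V_F(-x_1-\dots-x_r)\bigr)\ne0 .
\end{equation}

Inequalities and maxima in $\ze^p$ are taken coordinatewise, and an integer $m$ also stands for $(m,\dots,m)$. For $S\subseteq\{1,\dots,p\}$, we let $1_S\in\ze^p$ be its indicator vector.

\section{Twisters and Abel maps}\label{abel-sec}

\noindent
Let $f\colon\C\ra B$ be a smoothing of $C$ and let $M$ be a line bundle on $X$. Choose a Weil divisor $D$ on $\C$ such that $\M:=\Oc_\C(D)$ extends $M$. For $a\in\ze^p$, set
$$\M(a):=\Oc_\C\Bigl(D+\sum_{i=1}^pa_iC_i\Bigr).$$
This is the subsheaf of $\M[1/\pi]$ whose sections have a pole of order at most $a_i$ at $\eta_i$, for every $i$. It is coherent, flat over $B$, and invertible on the $B$-smooth locus of $\C$. We have $\pi\M(a)=\M(a-1)$, and flatness gives
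\begin{equation}\label{chi}
\chi(\M(a)|_C)-\chi(\Oc_C)=\deg M .
\end{equation}
If $f$ is regular, the sheaves $\M(a)|_C$ are the products of $\M|_C$ with the twisters.

We say that a vector bundle $\E$ on $\C$ is \emph{residually trivial} if $\E|_C\simeq\Oc_C^{\oplus n}$ for some $n\ge 1$. We say that $M$ is \emph{residually effective} if, after a finite base change, there are a residually trivial line bundle $\E$ and a nonzero morphism $\E_K\ra M$. Equivalently, after a finite base change there are points $Q_1,\dots,Q_e$ of $X(K)$, where $e=\deg M\ge 0$, such that $M(-\sum Q_j)$ extends to a residually trivial line bundle. So condition (ii) of the Theorem says that $\Lc_K(-Q_1-\dots-Q_r)$ is always residually effective.

Suppose that $C$ is nodal. Then $\Pic^0_{\C/B}$ is the identity component of the N\'eron model of the Jacobian of $X$, and this remains true after any finite base change (see \cite[Section 9.7]{BLR}). Hence two line bundles on $X$ of the same degree specialize to the same point of the N\'eron model if and only if their difference extends to a residually trivial line bundle. Therefore $M$ is residually effective precisely when, after a finite base change, it has the same specialization as a point in the image of the Abel map.

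If moreover $f$ is regular, let $\dot\C$ be its $B$-smooth locus and let $N^e$ be the N\'eron model of $\Pic^e_X$. The closed points of the special fiber of $N^e$ are the classes of line bundles of degree $e$ on $C$ modulo twisters, and the Abel--N\'eron map
$$\alpha^e\colon\dot\C^e\lra N^e$$
sends smooth points $P_1,\dots,P_e$ of $C$ to the class of $\Oc_C(\sum P_j)$ (see \cite[Section 2]{CE}).

\section{Residually trivial vector bundles}\label{res-sec}

\noindent
In this section $f\colon\C\ra B$ is any smoothing of $C$. The first lemma is a standard deformation argument. It says that the obstruction to extending sections can be absorbed by deforming their source.

\begin{Lem}\label{lift}
Let $\F$ be a coherent sheaf on $\C$, flat over $B$, and let $u\colon\Oc_C^{\oplus n}\ra\F|_C$ be a morphism whose cokernel has finite length. Then there are a vector bundle $\E$ on $\C$ with $\E|_C=\Oc_C^{\oplus n}$ and a morphism $\E\ra\F$ restricting to $u$. If $u$ is surjective, so is $\E\ra\F$.
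\end{Lem}

\begin{proof}
Let $\C_m$ and $\F_m$ be the reductions of $\C$ and $\F$ modulo $\pi^{m+1}$, and set $\E_0:=\Oc_C^{\oplus n}$. On a curve the functor $H^1$ is right exact and vanishes on sheaves of finite length. Hence composition with $u$ gives a surjection
\begin{equation}\label{H1}
H^1(C,\sHom(\E_0,\E_0))\lra H^1(C,\sHom(\E_0,\F_0)).
\end{equation}

Suppose that $(\E_0,u)$ has been extended to a vector bundle $\E_m$ on $\C_m$ and a morphism $u_m\colon\E_m\ra\F_m$. Since $H^2$ vanishes, $\E_m$ extends to a vector bundle $\E_{m+1}$ on $\C_{m+1}$. The flatness of $\F$ gives an exact sequence
$$0\ra\sHom(\E_0,\F_0)\ra\sHom(\E_{m+1},\F_{m+1})\ra\sHom(\E_m,\F_m)\ra0,$$
and $u_m$ extends if and only if its coboundary in $H^1(C,\sHom(\E_0,\F_0))$ is zero. Let $(h_{\alpha\beta})$ be a cocycle with values in $\sHom(\E_0,\E_0)$. If we multiply the transition matrices of $\E_{m+1}$ by $1+\pi^{m+1}h_{\alpha\beta}$, the coboundary changes, up to sign, by the class of $(u\circ h_{\alpha\beta})$. As \eqref{H1} is surjective, we can choose $\E_{m+1}$ so that $u_m$ extends.

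Grothendieck's existence theorem now provides $\E$ and $\E\ra\F$. The last assertion follows from Nakayama's lemma and the properness of $f$.
\end{proof}

The next lemma bounds the number of zeros of a morphism independently of the rank of its source.

\begin{Lem}\label{zeros}
Let $\E$ be a residually trivial vector bundle, let $M$ be a line bundle on $X$ with an extension $\M$ as in Section \ref{abel-sec}, and let $\psi\colon\E_K\ra M$ be a nonzero morphism. Then the following properties hold.
\begin{enumerate}[(i)]
\item The line bundle $M$ is residually effective.
\item Suppose that $\psi$, as a rational section of $\sHom(\E,\M)$, is regular and nonvanishing at $\eta_i$. Then it is regular at all smooth points of $C$ lying on $C_i$, and it vanishes at no more than $\deg M$ of them.
\end{enumerate}
\end{Lem}

\begin{proof}
For each $j$, let $a_j$ be the least integer such that $\pi^{a_j}\psi$ is regular at $\eta_j$. Then $\psi$ extends to a morphism $\E\ra\M(a)$ whose restriction $\Oc_C^{\oplus n}\ra\M(a)|_C$ is nonzero at every $\eta_j$. Composing with a general vector of $k^n$, we get a morphism $\tau\colon\Oc_C\ra\M(a)|_C$ which is an isomorphism at every $\eta_j$. Since $C$ is reduced, $\tau$ is injective, and by \eqref{chi} its cokernel has length $\deg M$.

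Item (i) follows by applying Lemma \ref{lift} to $\tau$. In the situation of (ii) we have $a_i=0$, so $\M(a)=\M$ near the smooth points of $C$ lying on $C_i$. Any such point at which $\psi$ vanishes is in the support of the cokernel of $\tau$.
\end{proof}

\begin{Lem}\label{quot}
Let $\E$ be a residually trivial vector bundle, and let
$$0\ra E'\ra\E_K\ra E''\ra0$$
be an exact sequence of nonzero vector bundles with $\deg E''\le0$. Then $E'$ and $E''$ extend to residually trivial vector bundles. In particular, $\deg E''=0$ and $\E_K$ is semistable.
\end{Lem}

\begin{proof}
Let $\E''$ be the $B$-flat quotient of $\E$ extending $E''$, and let $\E'$ be the kernel of $\E\ra\E''$. Let $m$ be the rank of $E''$. The sheaf $\E''|_C$ is globally generated and has rank $m$ at every $\eta_i$. Hence $m$ general sections give an injection $\Oc_C^{\oplus m}\ra\E''|_C$ with cokernel of finite length. By flatness this length is $\deg E''$, so it is zero and $\E''|_C$ is trivial. Then $\E'|_C$ is the kernel of a surjection between trivial bundles, and it is trivial because $H^0(C,\Oc_C)=k$. Finally, $\E'$ and $\E''$ are locally free, being flat over $B$ with locally free restriction to $C$.
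\end{proof}

\section{Sequences of twisters}\label{twist-sec}

\noindent
In this section $f\colon\C\ra B$ is a regular smoothing, and $\M$ is a line bundle on $\C$ such that
\begin{equation}\label{nonzero}
H^0(C,\M(a)|_C)\ne0\quad\text{for every }a\in\ze^p .
\end{equation}
We want to show that $\M_K$ is residually effective. Lemma \ref{lift} does not apply directly, because the sections of each twist may vanish on some components.

For $a\in\ze^p$, let $S(a)$ be the set of indices $i$ such that some section of $\M(a)|_C$ is nonzero at $\eta_i$. By \eqref{nonzero}, it is nonempty. Define a sequence in $\ze^p$ by
$$a^0:=0,\qquad a^{m+1}:=a^m+1_{S(a^m)} .$$

\begin{Lem}\label{grow}
There is a positive integer $N$ such that $a^N\ge1$.
\end{Lem}

\begin{proof}
Let $J$ be the set of indices that belong to $S(a^m)$ for only finitely many $m$. It is enough to show that $J$ is empty. Suppose it is not, and let $Y$ and $Y'$ be the unions of the components $C_i$ with $i\in J$ and with $i\notin J$, respectively. Since every $S(a^m)$ is nonempty, $Y'$ is nonempty.

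The kernel of $\M(a^m)|_C\ra\M(a^m)|_{Y'}$ is the line bundle $(\M(a^m)\otimes\Oc_\C(-Y'))|_Y$ on $Y$. For large $m$ the coordinates $a^m_i$ with $i\in J$ are constant, so the Euler characteristic of this line bundle differs by a constant from
$$\sum_{j\notin J}a^m_j\,(C_j\cdot Y).$$
Each $a^m_j$ in the sum tends to infinity. The intersection numbers are nonnegative, and one of them is positive because $C$ is connected. Hence, for every large $m$, the bundle $\M(a^m)|_C$ has a nonzero section supported on $Y$. This means that $S(a^m)$ meets $J$ for every large $m$, a contradiction.
\end{proof}

\begin{Prop}\label{effective}
If \eqref{nonzero} holds, then $\M_K$ is residually effective.
\end{Prop}

\begin{proof}
Let $N$ be as in Lemma \ref{grow}. For $0\le m<N$, choose a section $s_m$ of $\M(a^m)|_C$ which is nonzero at $\eta_i$ for every $i\in S(a^m)$; a general section has this property. It vanishes at the remaining $\eta_i$. Therefore $\pi^{-1}s_m$ is a global section of
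$$\M(a^{m+1})/\M(a^m)\subseteq\pi^{-1}\M(a^m)/\M(a^m),$$
and for $i\in S(a^m)$ its local representatives have a pole of order exactly $a^{m+1}_i$ at $\eta_i$.

Make the base change $R':=R[t]/(t^N-\pi)$, and let $\M'$ be the pullback of $\M$. Orders of poles are now measured by $t$, so the pullback of $\M(a)$ is $\M'(Na)$. Thus $\sigma_m:=t^m\pi^{-1}s_m$ is a global section of
$$\M'(Na^{m+1}-m)\,/\,\M'(Na^m-m).$$
Define the following elements of $\ze^p$:
$$b:=\max_{0\le m<N}(Na^m-m),\qquad c:=\max_{0\le m<N}(Na^{m+1}-m).$$
Since $Na^N-N\ge0=Na^0$, we have
\begin{equation}\label{bc}
c-1=\max_{1\le m\le N}(Na^m-m)\ge b .
\end{equation}
It follows that every $\sigma_m$ induces a global section $\tau_m$ of
$$\M'(c)/\M'(c-1)=\M'(c)|_C .$$

Fix $i$, and choose $m$ such that $c_i=Na^{m+1}_i-m$. Then $i\in S(a^m)$: otherwise $c_i=Na^m_i-m\le b_i$, contradicting \eqref{bc}. So $\sigma_m$ has a pole of order exactly $c_i$ at $\eta_i$, that is, $\tau_m$ is nonzero at $\eta_i$.

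A general linear combination of $\tau_0,\dots,\tau_{N-1}$ is therefore nonzero at every $\eta_i$. It defines a morphism $\Oc_C\ra\M'(c)|_C$ with cokernel of finite length, and we conclude by Lemma \ref{lift}.
\end{proof}

\section{Imposing a moving point}\label{move-sec}

\noindent
Throughout this section, $f\colon\C\ra B$ is any smoothing of $C$ and $d$ is a nonnegative integer. We fix a finite set $\Sigma$ of sections of $f$ meeting $C$ in distinct smooth points, with $d+1$ of these points on each component. We call $\Sigma$ a \emph{test set} for the degree $d$, and we view its elements as Cartier divisors on $\C$.

\begin{Prop}\label{step}
Let $\M$ be a line bundle on $\C$ of relative degree at most $d$, and let $s\ge0$. Suppose that for every $q\in\Sigma$ there is a residually trivial vector bundle $\E_q$ such that
$$r\bigl((\E_q^\vee\otimes\M(-q))_K\bigr)\ge s .$$
Then there is a residually trivial vector bundle $\E$ such that $r((\E^\vee\otimes\M)_K)\ge s+1$.
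\end{Prop}

\begin{proof}
Let $F$ be the function field of $X^{s+1}$, let $x_0,\dots,x_s\in X(F)$ be given by the projections, and set $D:=x_1+\dots+x_s$. By \eqref{generic}, for every $q\in\Sigma$ there is a nonzero morphism
$$\varphi_q\colon(\E_q)_F\lra\M_F(-q-D)\subseteq\M_F$$
defined over the function field $F'$ of the product of the last $s$ factors. The point $x_0$ lies over the generic point of $X_{F'}$, so $\varphi_q$ does not vanish at $x_0$. We have to find $\E$ and a nonzero morphism $\E_F\ra\M_F(-x_0-D)$.

\smallskip
\emph{First Step.} We choose a model of $X^{s+1}$.

Let $\Z$ be an integral scheme, flat and projective over $B$, with function field $F$ and with a $B$-morphism $\xi\colon\Z\ra\C$ extending $x_0$. For instance, we may start with the $(s+1)$-fold product of $\C$ over $B$. The value of $\varphi_q$ at $x_0$ is a nonzero rational section of $\sHom(\xi^*\E_q,\xi^*\M)$. Its image is $\N_q\cdot\xi^*\M$, where $\N_q$ is a nonzero coherent fractional ideal on $\Z$. After blowing up $\Z$, we may assume that every $\N_q$ is invertible.

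Let $\Lambda_{i,q}\subset\Hom((\E_q)_K,\M_K)$ be the set of morphisms that are regular at $\eta_i$. It is the unit ball of a norm on a finite-dimensional vector space over the complete field $K$, hence an $R$-lattice. Choose a basis $(\psi_{i,q,l})_l$ of it, and write
$$\varphi_q=\sum_l\gamma_{i,q,l}\,\psi_{i,q,l},\qquad \gamma_{i,q,l}\in F .$$
After a further blowup, we may assume that for every $i$ the nonzero fractional ideal
$$\mathfrak c_i:=\sum_{q,l}\gamma_{i,q,l}\,\N_q^{-1}$$
is invertible.

On the integral scheme $\Z\times_B\C$, consider the vector bundles
$$\A_q:=\N_q^{-1}\boxtimes\E_q,\qquad\A:=\bigoplus_{q\in\Sigma}\A_q .$$
The $\varphi_q$ define a morphism $\varphi$ from $\A$ to the sheaf of rational sections of the pullback of $\M$. Let $\Sc$ be its image. This is a coherent sheaf, flat over $B$.

Identify $\Z$ with the graph of $\xi$, and view $\xi^*\M$ as a sheaf on this graph. Evaluation of the $\varphi_q$ at $x_0$ defines a morphism
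$$\lambda\colon\A\lra\xi^*\M .$$
By the definition of $\N_q$, the restriction of $\lambda$ to \emph{each} summand $\A_q$ is surjective. A local section of the kernel of $\varphi$ has image under $\lambda$ vanishing at the generic point of $\Z$, hence everywhere. So $\lambda$ factors through $\Sc$, and we get an exact sequence of $B$-flat sheaves
\begin{equation}\label{Sseq}
0\ra\Sc'\ra\Sc\ra\xi^*\M\ra0 .
\end{equation}
The restriction of $\Sc'$ to $X_F$ is a nonzero subsheaf of $\M_F(-x_0-D)$.

\smallskip
\emph{Second Step.} Let $Z$ be the special fiber of $\Z$, which need not be reduced. Fix a closed point $z$ of $Z$ and an index $i$. We claim that there is $q\in\Sigma$, meeting $C_i$ in a point $y$, such that $\A_q$ maps to zero in the fiber $\Sc\otimes k(z,y)$.

Choose generators $\nu_q$ of $\N_q$ and $\gamma$ of $\mathfrak c_i$ on a neighborhood $U$ of $z$ in $\Z$. Let $\C^i\subseteq\C$ be the open set consisting of $X$ and of the smooth points of $C$ lying on $C_i$. The elements of $\Lambda_{i,q}$ are regular on $\C^i$, by normality. The functions $\gamma_{i,q,l}/(\nu_q\gamma)$ are regular on $U$, and one of them is nonzero at $z$. Hence $\gamma^{-1}\varphi$ is a morphism from $\A$ to the pullback of $\M$ on $U\times\C^i$. Moreover, for some $q'\in\Sigma$, its restriction to the summand $\A_{q'}$ over $\{z\}\times(C\cap\C^i)$ is the reduction of an element of $\Lambda_{i,q'}\setminus\pi\Lambda_{i,q'}$.

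By item (ii) of Lemma \ref{zeros}, this reduction vanishes at no more than $d$ points. As $\Sigma$ has $d+1$ sections through $C_i$, one of them, say $q$, meets $C_i$ in a point $y$ such that $\gamma^{-1}\varphi$ is surjective at $(z,y)$. Near this point $\Sc$ is therefore $\gamma$ times the pullback of $\M$. On the other hand, the restriction of $\gamma^{-1}\varphi$ to $\A_q$ vanishes along the integral scheme $U\times q$, because it vanishes at its generic point. In particular it vanishes at $(z,y)$, and the claim follows.

\smallskip
\emph{Third Step.} We pass to the special fiber $Z\times C$; restriction to it is denoted by a subscript $0$.

Fix trivializations $\E_q|_C\simeq\Oc_C^{\oplus n_q}$. Then $\A_0=\Hc\boxtimes\Oc_C$, where
$$\Hc:=\bigoplus_{q\in\Sigma}\Hc_q,\qquad\Hc_q:=(\N_q^{-1}|_Z)^{\oplus n_q}.$$
The morphism $\lambda$ induces a morphism $\Hc\ra\xi^*\M|_Z$ which is surjective on each $\Hc_q$. If $\K$ is its kernel, we have
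\begin{equation}\label{sum}
\Hc=\K+\Hc_q\quad\text{for every }q\in\Sigma .
\end{equation}
By flatness, \eqref{Sseq} remains exact on $Z\times C$. Hence the surjection $\Hc\boxtimes\Oc_C\ra\Sc_0$ restricts to a morphism
$$u\colon\K\boxtimes\Oc_C\lra\Sc'_0 .$$
Let $\G$ be the cokernel of $u$. We claim that the support of $\G$ is finite over $Z$.

Indeed, fix $z$ and $i$, and let $q$ and $y$ be as in the second step. By \eqref{sum} and Nakayama's lemma, $\K\boxtimes\Oc_C\ra\Sc_0$ is surjective at $(z,y)$. Since $\G$ is a subsheaf of the cokernel of this morphism, it vanishes at $(z,y)$. Thus the support of $\G$ contains no curve $\{z\}\times C_i$. Being proper over $Z$ with finite fibers over all closed points, it is finite over $Z$.

\smallskip
\emph{Fourth Step.} Let $\I$ be the kernel of the composition $\Sc'\ra\Sc'_0\ra\G$. It is flat over $B$, and
\begin{equation}\label{sandwich}
\pi\Sc'\subseteq\I\subseteq\Sc' .
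\end{equation}
Let $\Pc$ be the direct image of $\I_0$ on $Z$, a coherent sheaf. We claim that the natural morphism
\begin{equation}\label{gen}
\Pc\boxtimes\Oc_C\lra\I_0
\end{equation}
is surjective.

We have $\pi\Sc'/\pi\I\simeq\Sc'/\I=\G$, and $\I/\pi\Sc'$ is the image of $u$. So there is an exact sequence
$$0\ra\G\ra\I_0\ra\operatorname{Im}(u)\ra0 .$$
Let $Z'\subseteq Z$ be an affine open subset. On $Z'\times C$ the support of $\G$ is affine by the third step, hence $\G$ is generated by global sections and $H^1(Z'\times C,\G)=0$. The sheaf $\operatorname{Im}(u)$ is generated by global sections on $Z'\times C$ as well, being a quotient of $\K\boxtimes\Oc_C$. These sections lift to $\I_0$. It follows that $\I_0$ is generated by its sections over $Z'\times C$, proving the claim.

\smallskip
\emph{Fifth Step.} We construct $\E$.

Let $\rho\colon\Z\times_B\C\ra\C$ be the projection. Fix an ample line bundle $\Oc_\Z(1)$, denote twisting by the pullback of its $m$-th power by $(m)$, and set $\F:=\rho_*(\I(m))$. This sheaf is coherent and flat over $B$. By Serre's theorems, for $m$ large enough the following properties hold:
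\begin{enumerate}[(a)]
\item the morphism $\rho^*\F\ra\I(m)$ is surjective;
\item we have $R^1\rho_*(\I(m))=0$, and hence $\F|_C=\rho_*(\I_0(m))$;
\item the surjection \eqref{gen} induces a surjection
$$H^0(Z,\Pc(m))\otimes_k\Oc_C\lra\rho_*(\I_0(m)).$$
\end{enumerate}
By (b) and (c), the sheaf $\F|_C$ is globally generated. Lemma \ref{lift} gives a residually trivial vector bundle $\E$ and a surjection $\E\ra\F$. By (a), we get a surjection $\rho^*\E\ra\I(m)$. Restricting it to $X_F$ and using \eqref{sandwich}, we obtain a surjection from $\E_F$ onto the nonzero sheaf
$$\Sc'|_{X_F}\subseteq\M_F(-x_0-D).$$
The proposition now follows from \eqref{generic}.
\end{proof}

\section{Smoothing limit linear series}\label{main-sec}

\noindent
We first iterate Proposition \ref{step}. This involves no base change.

\begin{Prop}\label{iterate}
Let $f\colon\C\ra B$ be a smoothing of $C$, let $\Lc$ be a line bundle on $\C$ of relative degree $d\ge0$, and let $\Sigma$ be a test set for the degree $d$. Suppose that for all $q_1,\dots,q_r\in\Sigma$, not necessarily distinct, there is a residually trivial line bundle whose generic fiber has a nonzero morphism to $\Lc_K(-q_1-\dots-q_r)$. Then there is a residually trivial vector bundle $\E$ such that $r((\E^\vee\otimes\Lc)_K)\ge r$.
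\end{Prop}

\begin{proof}
We show by induction on $s\in\{0,\dots,r\}$ that for all $q_1,\dots,q_{r-s}\in\Sigma$ there is a residually trivial vector bundle $\E$ such that
$$r\bigl((\E^\vee\otimes\Lc(-q_1-\dots-q_{r-s}))_K\bigr)\ge s .$$
For $s=0$ this is the hypothesis. To pass from $s$ to $s+1$, apply Proposition \ref{step} to $\M:=\Lc(-q_1-\dots-q_{r-s-1})$. The case $s=r$ is the statement.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $f\colon\C\ra B$ be a regular smoothing of a reduced curve $C$. Let $\Lc$ be a line bundle on $\C$, set $L:=\Lc|_C$, and let $r\ge0$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item For every twister $T$ we have $h^0(C,L\otimes T)\ge r+1$.
\item For all $Q_1,\dots,Q_r\in X(\ol K)$, the line bundle $\Lc_K(-Q_1-\dots-Q_r)$, taken over a finite extension of $K$, is residually effective.
\item After a finite base change, there are $n\ge1$ and a vector bundle $\V$ on $\C$ such that $\V|_C\simeq L^{\oplus n}$ and $r(\V_K)\ge r$.
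\end{enumerate}
In (iii) the bundle $\V_K$ is always semistable, and it is geometrically stable if $n$ is minimal.
\end{Thm}

\begin{proof}
Set $d:=\deg L$. Let (ii$'$) be condition (ii) restricted to points $Q_j$ given by sections of $f$ through the $B$-smooth locus. Clearly (ii) implies (ii$'$).

Assume (i), and let $q_1,\dots,q_r$ be sections through the $B$-smooth locus. Subtracting a smooth point from a line bundle on $C$ lowers $h^0$ by at most one. Hence $\Lc(-q_1-\dots-q_r)$ satisfies \eqref{nonzero}, and (ii$'$) follows from Proposition \ref{effective}.

Assume (ii$'$). Then $d\ge r$, and we can choose a test set $\Sigma$ for the degree $d$. Since $\Sigma^r$ is finite, there is one finite base change after which the hypothesis of Proposition \ref{iterate} holds. If $\E$ is the bundle provided by that proposition, then $\V:=\E^\vee\otimes\Lc$ satisfies (iii).

Assume (iii). The bundle $\E:=\V^\vee\otimes\Lc$ is residually trivial. Over any finite extension where $Q_1,\dots,Q_r$ are defined, there is a nonzero morphism $\E_K\ra\Lc_K(-\sum Q_j)$. So (ii) follows from item (i) of Lemma \ref{zeros}. To prove (i), let $T$ be a twister. It is the restriction of a line bundle $\mathcal T$ on $\C$ which is trivial on $X$, and this remains true after the base change. Let $P_1,\dots,P_r$ be smooth points of $C$, and let $q_j$ be a section through $P_j$. Semicontinuity for $\V\otimes\mathcal T(-\sum q_j)$ gives
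$$H^0\bigl(C,L\otimes T(-P_1-\dots-P_r)\bigr)^{\oplus n}\ne0 .$$
Since $C$ is reduced, every nonzero section of a line bundle is nonzero at some smooth point. If $h^0(C,L\otimes T)\le r$, we could therefore choose the $P_j$ one after the other so that the above space is zero. This proves (i).

The bundle $\V_K$ is semistable by Lemma \ref{quot}. Let $n$ be minimal among all choices of the base change and of $\V$, and suppose that $\E_K$ is not geometrically stable. After a finite base change there is an exact sequence as in Lemma \ref{quot}, so $E'$ and $E''$ extend to residually trivial bundles of rank less than $n$. In the notation of \eqref{generic}, there is a nonzero morphism $\E_F\ra\Lc_F(-x_1-\dots-x_r)$. Either it is nonzero on $E'_F$, or it factors through $E''_F$. In both cases we get a bundle of smaller rank satisfying (iii), a contradiction.
\end{proof}

If the fiber of the Abel--N\'eron map of $f$ itself passes through any $r$ smooth points, the base change is not needed.

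\begin{Cor}\label{neron}
Let $f\colon\C\ra B$ be a regular smoothing of a nodal curve $C$, and let $L$ be a line bundle of degree $d\ge r$ on $C$. Suppose that any $r$ smooth points of $C$ can be completed to a $d$-tuple in the fiber of $\alpha^d$ over the class of $L$. Then there is a vector bundle $\V$ on $\C$ such that $\V|_C\simeq L^{\oplus n}$ for some $n\ge1$, and $r(\V_K)\ge r$.
\end{Cor}

\begin{proof}
Extend $L$ to a line bundle $\Lc$ and choose a test set $\Sigma$. Let $q_1,\dots,q_r\in\Sigma$. By hypothesis there are sections $q_{r+1},\dots,q_d$ through the $B$-smooth locus and $a\in\ze^p$ such that $\Lc(\sum a_iC_i-\sum_{j=1}^dq_j)$ is residually trivial. Its generic fiber is a subsheaf of $\Lc_K(-q_1-\dots-q_r)$, so Proposition \ref{iterate} applies.
\end{proof}

Let $C$ be a nodal curve with smooth components, with the enriched structure induced by a regular smoothing and the trivial chain structure. By definition, a limit $g^r_d$ on $C$ in the sense of \cite[Section 2]{O} has an underlying line bundle $L$ such that, for every twister $T$, a certain subspace of $H^0(C,L\otimes T)$ has dimension at least $r+1$. For curves of compact type, the twisters do not depend on the smoothing, and it is shown in \cite{O} that the definition agrees with that of Eisenbud and Harris. The following statement is thus a special case of Theorem \ref{main}.

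\begin{Cor}\label{lls}
Let $f\colon\C\ra B$ be a regular smoothing of a nodal curve $C$ with smooth components. Let $L$ be the line bundle underlying a limit $g^r_d$ on $C$, in the sense of Osserman for the enriched structure of $f$, or in the sense of Eisenbud and Harris if $C$ is of compact type. Then $(L,r)$ has a stable smoothing along $f$.
\end{Cor}

We end with an example showing that the conclusion of Theorem \ref{main} cannot be strengthened in two natural ways.

\begin{Exa}\label{Exa}
Assume that $k$ has characteristic zero. Let $C$ be a smooth hyperelliptic curve of genus $g\ge3$, and let $L$ be its $g^1_2$. Choose a smoothing whose geometric generic fiber has gonality $\delta:=\lfloor(g+3)/2\rfloor$. By Theorem \ref{main}, some $L^{\oplus n}$ deforms to a stable bundle $V$ of slope $2$ on $X_{\ol K}$ with $r(V)\ge1$.

For any such $V$, let $G\subseteq V$ be the subsheaf generated by the global sections. Some nonzero section vanishes at a general point, so $h^0(G)$ is greater than the rank of $G$. Hence $G$ is not trivial, and $\det G$ is a globally generated line bundle of positive degree. It follows that
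$$\delta\le\deg G\le2n .$$
Thus $n$ cannot be bounded in terms of $r$ and $d$.

By \cite{Re}, a semistable bundle of rank $n$, degree $e$ and slope between $1$ and $2g-3$ on a nonhyperelliptic curve of genus $g$ has at most $(e+n)/2$ independent sections. Therefore $h^0(V)\le3n/2$, while $h^0(C,L^{\oplus n})=2n$. So there is no $n$ for which all the sections of $L^{\oplus n}$ extend.
\end{Exa}

\end{document}
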